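# Identifying all small minimal separators and all rooted bubble-like structures in linear time

Claude

*Autonomous unpublished manuscript*

## Abstract

Snarls and superbubbles are parts of a pangenome graph that meet the rest of it in two vertices. Sena et al. found both in linear time using SPQR trees, with a separate analysis for each notion. We show that neither the number two nor the separate analyses are essential.

First, for every fixed $k$, the minimal separators of size at most $k$ of any connected graph have an exact representation of size $O(n)$, computable in deterministic $O(n+m)$ time. There can be $\Theta(n^k)$ such separators, and we count them in linear time and list them with constant delay. This includes all minimum vertex cuts of a graph of bounded connectivity.

Second, take any property of subgraphs that is definable in monadic second-order logic. We find all subgraphs that have the property and are cut off from a root by such a separator, essentially in the time needed to test the property once. Thus every definable notion of rooted bubble that can be recognized in linear time can also be enumerated with linear preprocessing, for any fixed number of endpoints.

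Finally, dropping minimality, the root or definability leads to a problem that is as hard as triangle detection.

## 1 Introduction

**Background and motivation.** Genomic variants appear in a pangenome graph as subgraphs with few attachments to the rest. Superbubbles [1], snarls and ultrabubbles [2], and bibubbles [3] all have two attachment vertices, and they differ in what they demand of the interior. Sena et al. [4] used the SPQR tree [5, 6], which describes all 2-separators, to identify snarls and superbubbles in linear time. Since snarls can be quadratically many, their main theorem is a linear-size representation. They hoped that the method would reach other notions. Ultrabubbles have since been handled as well [7, 8], again by arguments specific to them.

This leaves two questions. What can replace the SPQR tree when there are more than two attachments? And does every new notion need its own algorithm?

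The first question has a long history, mostly for *minimum* vertex cuts in a graph of connectivity $\kappa$. The case $\kappa=3$ is treated in [9]. Compact descriptions for larger $\kappa$ were proposed in [10, 11], and Pettie and Yin [12] gave a structure for pairwise queries with a randomized near-linear construction. Bourneuf et al. [13] recently gave an approximate cactus-decomposition, since an exact one need not exist. Kanevsky's algorithm [14] lists the minimum cuts, but spends $\Theta(n)$ time on each.

Above the minimum size, the known methods work with one pair $s,t$ at a time. The small minimal $s$–$t$ separators can be confined to a graph of bounded treewidth [15], and can be listed with fixed-parameter delay [16, 17]. To our knowledge, no linear-time representation or counting algorithm was known for all minimal separators of size at most $k$, for general fixed $k$, or even for all minimum cuts.

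**Contributions.** We answer the first question in all graphs, and the second for rooted structures.

**Separators.** A component $X$ of $G-S$ is *full* if its neighbourhood is all of $S$. The set $S$ is a *minimal separator* if it has at least two full components. Two vertices joined by $k$ long paths already give $\Theta(n^k)$ minimal separators of size $k$. We represent such families by *circuits*, which build them from explicit sets by disjoint unions and products (Section 2).

**Theorem 1.** *Fix $k$. Given a connected graph with $n$ vertices and $m$ edges, one can compute in $O(n+m)$ time a circuit with $O(n)$ gates that represents exactly its minimal separators of size at most $k$. In particular, they can be counted in $O(n+m)$ time, and then listed without repetition with constant delay. The algorithm is deterministic, and the hidden constants are $2^{O(k^3)}$.*

Taking $k=\kappa$ gives the same bounds for the minimum vertex cuts.

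**Bubble-like structures.** Let the vertices carry labels from a fixed finite set, and let $r$ be a root vertex. A *site* is a full component $C$ of a minimal separator $S$ such that $r$ lies in another full component of $S$. Its *order* is $|S|$. The *graph of the site* consists of $C$, the distinguished boundary $S$, and all edges with an end in $C$. A property of these graphs is *definable* if it is expressible in monadic second-order logic, with vertex sets, edge sets and modular counting.

**Theorem 2.** *Fix $k$ and a definable property $\mathcal P$. Suppose that $\mathcal P$ can be tested in time $\tau(N)$ on a graph with $N$ vertices and edges in total, where $\tau(N)/N$ is nondecreasing. Then there are a constant $c$ and an algorithm that, given a connected labelled graph and a root, computes in time $O(\tau(c(n+m)))$ a circuit with $O(n)$ gates representing exactly the sites of order at most $k$ that have property $\mathcal P$.*

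A site is reported by its boundary and one of its vertices. The input graph is unrestricted, so sites may have unbounded treewidth. Section 4 translates the theorem to bidirected graphs, where $r$ stands for the chromosome ends.

**Limits.** Near-linear triangle detection is conjectured to be impossible [18]. Under this conjecture, each of our three hypotheses is needed.

**Theorem 3.** *Let $\varepsilon\ge0$. If one of the following can be done in time $O(N^{1+\varepsilon})$ on graphs of size $N$, then a triangle in a graph with $m$ edges can be detected in time $O((m\log m)^{1+\varepsilon})$.*

1. *(No minimality.) Counting all vertex triples whose deletion disconnects the graph.*
2. *(No root.) Deciding whether some full component of a minimal separator of size two has a certain definable, linear-time testable property.*
3. *(No definability.) Deciding whether some site of order one has a certain linear-time testable property.*

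**Techniques.** We start from an unbreakable tree decomposition [19], which Korhonen [20] computes in linear time. Its bags can be huge, but a small separator leaves almost all of a bag in one component. The danger is that many sites contain almost all of the same bag, so that each would need its own pass over it.

We order the vertices along the decomposition and describe each separator from a full component other than its first one. If this component contains almost all of a bag, then the first component is small there and is pinned to the first $k+1$ vertices of the bag. Hence only constantly many cases per bag are expensive (Lemma 5).

The other ingredients are adapted from earlier work. Local search in unbreakable bags is used for connectivity oracles in [21]. Replacing subgraphs by logical representatives is classical [22], and is combined with unbreakability in [23]. Enumeration from circuits is studied in [24]. The three-phase traversal follows [4].

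## 2 Preliminaries

We work on a word RAM and treat $k\ge1$ as a constant. The graph $G=(V,E)$ is simple and connected. In Theorem 1 the root $r$ is arbitrary.

**Graphs and connectivity.** For $U\subseteq V$, let $N(U)$ be the set of vertices outside $U$ with a neighbour in $U$, and let $N[U]=U\cup N(U)$. The graph $G\langle U\rangle$ has vertex set $N[U]$ and all edges with an end in $U$. We identify components with their vertex sets. The following fact is immediate.

**Observation 1.** *If $X$ is connected, $X\not\subseteq U$, and $N[X]$ meets $U$, then $X$ meets $N(U)$.*

**Circuits.** A *circuit* is a directed acyclic graph whose gates represent nonempty families of nonempty sets. There are three kinds of gates.

- A *leaf* represents one explicit set.
- A *sum* has two inputs with no set in common, and represents the union of the two families.
- A *product* has two inputs that use disjoint elements, and represents all sets $S\cup S'$ with $S$ from the first input and $S'$ from the second.

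The circuit represents the family of its output gate, and the empty circuit represents the empty family. All our sets have size at most $k+1$ and come from a ground set of size $O(n)$.

**Lemma 1.** *After preprocessing linear in the size of a circuit, the number of its sets is known, and the sets can be listed with constant delay.*

**Unbreakable decompositions.** A *separation* is a pair $(A,B)$ with $A\cup B=V$ and no edge between $A\setminus B$ and $B\setminus A$. A set $\beta\subseteq V$ is *unbreakable* if every separation with $|A\cap B|\le k$ has $|A\cap\beta|\le k$ or $|B\cap\beta|\le k$.

**Theorem 4 (Korhonen [20]).** *In deterministic time $k^{O(k^2)}n+O(m)$ one can compute a tree decomposition of $G$ in which every bag is unbreakable and adjacent bags share at most $k$ vertices.*

This is the $(k+1)$-lean decomposition of [20]. We normalize it in a standard way, so that subtrees induce connected subgraphs.

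**Lemma 2 (Cell tree).** *In $O(n+m)$ time one can compute a rooted tree of vertex sets, called cells, with the following properties.*

1. *The root cell is $V$. Every cell $K$ is connected and has $|N(K)|\le k$.*
2. *Every cell $K$ has a nonempty subset $\mathrm{own}(K)$, and its children are the components of $G[K\setminus \mathrm{own}(K)]$. Moreover, $r\in\mathrm{own}(V)$.*
3. *The set $\mathrm{bag}(K)=\mathrm{own}(K)\cup N(K)$ is unbreakable.*

A cell is stored through $\mathrm{own}(K)$, $N(K)$ and its children. The own sets partition $V$, so there are at most $n$ cells. If $K'$ is a child of $K$, then $N(K')$ lies in $\mathrm{bag}(K)$ and meets $\mathrm{own}(K)$. A *group* of $K$ is the union of all children of $K$ with one given neighbourhood.

**The vertex order.** List the own sets in preorder, starting with $r$. Call the resulting order $\prec$; minima refer to it. If a connected set $X$ meets $\mathrm{bag}(K)$, its *lead* at $K$ is the first vertex of $X\cap\mathrm{bag}(K)$.

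- **(O1)** $N(K)$ precedes $\mathrm{own}(K)$, which precedes the children of $K$.
- **(O2)** A connected set whose minimum lies in $\mathrm{own}(K)$ is contained in $K$.
- **(O3)** Let $X$ be connected and meet $\mathrm{bag}(K)$, and let $v\in\mathrm{own}(K)$. Then $\min X\prec v$ exactly when the lead precedes $v$, and $\min X=v$ exactly when the lead is $v$.

Here (O1) holds because $N(K)$ is owned by proper ancestors of $K$. The other two facts follow because a connected set that meets $K$ either lies in $K$ or meets $N(K)$. We order components by their minima.

**Torsos.** The *edges of $K$* are the edges of $G$ inside $\mathrm{bag}(K)$ with an end in $\mathrm{own}(K)$. Each edge of $G$ belongs to one cell, namely the owner of its later end.

The *torso* of $K$ is the simple graph on $\mathrm{bag}(K)$ that consists of the edges of $K$, a clique on $N(K)$, and a clique on $N(K')$ for every child $K'$. A bag vertex is *heavy* if its torso degree exceeds $k^2+2k$, and *light* otherwise. A light vertex is adjacent to only $k^{O(k)}$ groups. Radix sorting gives all groups, all torsos, and the groups adjacent to each bag vertex, in $O(n+m)$ time.

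## 3 The separator algorithm

This section states the structural results and describes the algorithm. The proofs are in Appendix A.

### 3.1 Properties of separators and connectivity

Let $K$ be a cell and let $|S|\le k$. A component of $G-S$ is *large* at $K$ if it contains more than $k$ vertices of $\mathrm{bag}(K)$, and *small* otherwise. The *anchors* $A_K$ are the first $k+1$ vertices of the bag, or all of them if there are fewer. By (O1), they include $N(K)$ and the first vertex of $\mathrm{own}(K)$.

**Lemma 3 (Large components).**

1. *At most one component of $G-S$ is large at $K$. It misses at most $k$ bag vertices, so its lead is an anchor.*
2. *If $x$ is heavy, then a large component $\Gamma$ exists and $x\in N[\Gamma]$.*

Small components can therefore be explored locally.

**Definition 1 (Core, zone).** Let $v\in\mathrm{own}(K)$.

- The *core* $B_v$ is the set of vertices reachable from $A_K\cup\{v\}$ by a torso path with at most $k$ vertices, all of them light.
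- The *zone* $Z_v$ consists of $A_K$, $v$, $B_v$, and the torso neighbours of $B_v$.
- A child or group of $K$ is *active* for $v$ if its neighbourhood meets $B_v$.

The zone has size $k^{O(k)}$. There are $k^{O(k)}$ active groups, and their neighbourhoods lie in the zone. If $v$ is an anchor, these objects do not depend on $v$. We then write $Z_K$ and say "active for $K$".

**Lemma 4 (Small components).** *Let $v\in\mathrm{own}(K)$, and let $X$ be a component of $G-S$ that is small at $K$ and meets $A_K\cup\{v\}$. Then $X\cap\mathrm{bag}(K)\subseteq B_v$ and $N(X)\cap\mathrm{bag}(K)\subseteq Z_v$. Every child that meets $N[X]$ is active for $v$.*

The next definition proceeds from the leaves of the cell tree upwards.

**Definition 2 (Candidates).** Let $v\in\mathrm{own}(K)$. A set $S\subseteq N[K]$ with $|S|\le k$ is a *$v$-candidate* if

- $S\cap\mathrm{bag}(K)\subseteq Z_v$,
- $S$ meets only children that are active for $v$, and
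- $S\cap K'$ is a $K'$-candidate for every child $K'$.

A *$K$-candidate* is a subset of $K$ that is a $v$-candidate for the first vertex $v$ of $\mathrm{own}(K)$. If $U$ is a union of siblings, a *$U$-candidate* is a subset of $U$ of size at most $k$ that meets each of these siblings in a candidate.

The empty set is always a candidate. The following lemma is the heart of the paper.

**Lemma 5 (Separators are candidates).** *Let $|S|\le k$, and let $C$ and $D$ be distinct full components of $S$.*

1. *If neither $C$ nor $D$ is contained in the cell $K$, then $S\cap K$ is a $K$-candidate.*
2. *If $\min D\prec\min C=v$, then $S$ is a $v$-candidate.*

### 3.2 Finding all minimal separators

We sort the candidates into constantly many classes per vertex, and decide a whole class at once.

**Definition 3 (Pattern).** For $S\subseteq U\subseteq V$, the *pattern* of $S$ in $U$ is a graph on $N(U)\cup S$. Two vertices are adjacent if $G\langle U\rangle$ joins them by a path whose inner vertices all lie in $U\setminus S$. Patterns are taken up to renaming the vertices of $S$.

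For a cell or group $U$ and $|S|\le k$, there are $2^{O(k^2)}$ patterns. The pattern of $\emptyset$ is the complete graph on $N(U)$.

A *choice* for $v$ consists of a set $Y\subseteq Z_v$, some groups active for $v$, and, for each selected group $g$, the pattern of some nonempty $g$-candidate. The total size must be between $1$ and $k$. The *sets of the choice* are all unions of $Y$ with one candidate of the prescribed pattern from each selected group. There are $2^{O(k^3)}$ choices for $v$, and they partition the nonempty $v$-candidates.

**Phase 1.** We go up the cell tree and build gates for the candidates.

**Lemma 6.** *In $O(n+m)$ time, using $O(n)$ gates, one can build the following. For every cell or group $U$ and every pattern $\theta$ of a nonempty $U$-candidate, there is a gate $[U,\theta]$ representing the nonempty $U$-candidates with pattern $\theta$.*

The sets of a choice are then represented by the product of the leaf $Y$, omitted if empty, and at most $k$ of these gates.

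**Phase 2.** We go down the tree and record the connections outside each cell. An *outer link* of $K$ is a pair of vertices of $N(K)\cup\{r\}$ joined by a path with no inner vertex in $N[K]$.

**Lemma 7 (Local search).** *Suppose that the outer links of $K$ are known. Let $S\subseteq N[K]$ with $|S|\le k$ be given by $S\cap\mathrm{bag}(K)$ and by its patterns in the groups it meets. Let $x\in(\mathrm{bag}(K)\cup\{r\})\setminus S$, and let $X$ be the component of $x$ in $G-S$. In constant time one can find $N(X)$ and, if $X$ meets the bag, its lead.*

Vertices of $S$ inside a group are referred to by their names in the pattern.

**Lemma 8.** *The outer links of all cells can be computed in $O(n+m)$ time.*

**Phase 3.** A minimal separator may have many full components. To report it once, we assign it to the second one.

**Lemma 9.** *Given $v$ and a choice for $v$, the statement "$v$ is the minimum of the second full component of $S$" has the same truth value for all sets $S$ of the choice. These values can be computed for all vertices and choices in $O(n+m)$ total time.*

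The algorithm outputs the sum of the gates of all choices for which the statement is true.

## 4 Bubble-like structures in bidirected graphs

In a bidirected graph, every edge joins two *incidences* $vd$, where $v$ is a vertex and $d\in\{+,-\}$. *Splitting* $vd$ moves the edges at the opposite incidence to a new vertex. A *region* is a set of incidences $x_1d_1,\dots,x_jd_j$ on distinct vertices, its *terminals*, such that splitting all of them leaves a component containing every $x_i$ and no new vertex. For $j=2$ this is the separability condition for snarls in [4].

We encode the graph by a labelled undirected graph. Each vertex $v$ becomes a path
$$v{+},\quad \mathrm{door}(v{+}),\quad \mathrm{door}(v{-}),\quad v{-}.$$
Each edge becomes a node adjacent to its incidences. Labels record the kind and the sign of each node.

Given a set $R$ of incidences, we add a root $r$ adjacent to $R$ and keep the component of $r$. A region is *rooted* if two conditions hold. Its inner side contains no incidence of $R$. Also, every incidence opposite to a terminal is connected to $R$ without crossing a door of a terminal.

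The rooted regions are exactly the sites in which every boundary node is a door whose neighbour in the site is an incidence. Indeed, a boundary door has one neighbour in the site and one in the component of $r$. The boundary names the terminals, and this condition on it is definable and testable in linear time. Theorem 2 therefore gives the following.

**Corollary 1.** *Fix $k$ and a definable property of encoded regions that is testable in linear time. In any bidirected graph, the rooted regions with at most $k$ terminals that have the property can be counted in linear time. They can then be listed with constant delay.*

The usual interior conditions qualify, in any Boolean combination. Examples are:

- there is no interior tip (a vertex with edges of only one sign);
- there is no closed walk;
- every vertex lies on a walk between terminals;
- no interior vertex separates two terminals.

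Each is a statement about degrees or reachability, and is tested by standard graph searches.

For two terminals, rootedness is automatic in a natural setting.

**Proposition 1.** *Suppose that every vertex lies on a bidirected path between two tips, and let $R$ be the set of incidences without edges. Then every two-terminal region without interior tips is rooted.*

*Proof.* Let the terminals be at $x$ and $y$. Both terminal incidences carry edges, and there is no interior tip, so the inner side avoids $R$.

If $x$ is a tip, its opposite incidence is in $R$. Otherwise $x$ is an inner vertex of a path between tips. The half of this path that enters the region cannot end at an interior vertex, so it reaches $y$. The other half therefore stays outside the region and ends at a tip. The same argument applies to $y$. ∎

## 5 Conclusions

For every fixed order, all minimal separators can be captured exactly in linear time. Finding all rooted sites of a definable kind is then no harder than recognizing one.

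The results have three limitations. We have not implemented them, and the constants are far from practical. The algorithm of Theorem 2 uses finite tables that exist for every $\mathcal P$, but we give no procedure that derives them from a formula. Finally, structures that contain the root still need arguments specific to the property, such as those of [4, 7, 8]. By Theorem 3, a general linear-time method for them is unlikely.

It would be interesting to make the dependence on $k$ single-exponential, and to find a simple implementation for three or four terminals.

## Appendix A. Missing results on separators

### A.1 Circuits and cell trees

*Proof of Lemma 1.* Counts add at sums and multiply at products, and each fits in $O(1)$ words.

Unfolding the sums below a sum gate $g$ gives a binary tree whose leaves are non-sum gates, which we call *exits*. Their families partition the family of $g$. Precompute the leftmost exit $\lambda(h)$ of every gate $h$, with $\lambda(h)=h$ for a non-sum gate. The exits of $g$ are $\lambda(g)$ and, for each inner node $h$ of the tree, $\lambda$ of the right input of $h$. A preorder traversal of the inner nodes with a stack takes constant time per node. So the exits can be listed with constant delay.

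A product is listed by two nested loops. All sets are nonempty, so at most $k$ products take part in forming one set. Thus $O(k)$ loops are open at any time, and each advances or restarts at most once between outputs. ∎

*Proof of Lemma 2.* Root the decomposition of Theorem 4 at a bag containing $r$. For a node $t$ with bag $\beta_t$, let $\sigma_t$ be the intersection with the parent's bag, empty at the root. Let $V_t$ be the set of vertices that occur only in the subtree of $t$. Then $N(V_t)\subseteq\sigma_t$. Also, $V_t\setminus\beta_t$ is the union of the sets $V_{t'}$ over the children $t'$, and these are pairwise disjoint and nonadjacent.

The cells are the components of the graphs $G[V_t]$. For a cell $K$, take the lowest $t$ for which $K$ is such a component, and put $\mathrm{own}(K)=K\cap\beta_t$. This set is nonempty by the choice of $t$. The components of $G[K\setminus\beta_t]$ are components of the graphs $G[V_{t'}]$, so they are cells. Finally, $\mathrm{bag}(K)\subseteq\beta_t$, so it is unbreakable.

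We compute the cells bottom-up. At each node $t$, keep the components of $G[V_t]$ in at most $2^k$ linked lists, one for each neighbourhood. Lists coming from children of $t$ whose neighbourhood lies in $\sigma_t$ are passed up by concatenation.

Next, form a graph on $\beta_t$ from the edges inside $\beta_t$ that have an end outside $\sigma_t$. For each remaining list, add one vertex adjacent to its neighbourhood. After deleting $\sigma_t$, each component of this graph gives a new cell. Its neighbourhood is read off from the graph, and its children are the members of its lists.

Every edge is used at one node, and every cell becomes a child at most once. The time is linear in $m$ plus the size of the decomposition. ∎

### A.2 Properties of separators and connectivity

*Proof of Lemma 3.* Write $\beta=\mathrm{bag}(K)$. If $X$ is large, unbreakability applied to $(X\cup S,V\setminus X)$ gives $|\beta\setminus X|\le k$. This proves (1).

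Let $x$ be heavy, so that $|\beta|>3k$. Suppose that all components are small. Add components one at a time to a set $W$ until $W\cup S$ has more than $k$ bag vertices. It then has at most $2k$, so $V\setminus W$ has more than $k$. This contradicts unbreakability, and hence $\Gamma$ exists.

Discard the torso neighbours of $x$ that lie outside $\Gamma$, in $N(K)$, or in $N(K')$ for a child $K'$ meeting $S$. This discards at most $k+k+k^2$ vertices, so some neighbour $y\in\Gamma$ remains. Either $xy\in E$, or $x,y\in N(K')$ for a child $K'$ disjoint from $S$. In the second case $K'\subseteq\Gamma$. In both cases $x$ has a neighbour in $\Gamma$. ∎

*Proof of Lemma 4.* Every component of $G-\mathrm{bag}(K)$ is a child of $K$ or has all its neighbours in $N(K)$. In both cases its neighbourhood is a clique of the torso. Hence $X\cap\mathrm{bag}(K)$ is connected in the torso, and every vertex of $N(X)\cap\mathrm{bag}(K)$ has a torso neighbour in it.

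The set $X\cap\mathrm{bag}(K)$ has at most $k$ vertices. They are all light, because by Lemma 3 the heavy vertices outside $S$ lie in the large component. This gives both inclusions. If a child $K'$ meets $N[X]$, then $X$ meets $N(K')$ by Observation 1, so $K'$ is active. ∎

*Proof of Lemma 5.* We prove (1) by induction from the leaves. Assume $S\cap K\ne\emptyset$, since otherwise there is nothing to prove. By Observation 1, both $C$ and $D$ meet $N(K)\subseteq A_K$. One of them is small at $K$, and its neighbourhood is $S$. Lemma 4 shows that $S\cap\mathrm{bag}(K)\subseteq Z_K$ and that $S$ meets only active children. Neither component lies in a child, so induction gives the remaining condition.

For (2), let $K$ own $v$. By (O2), $C\subseteq K$, and so $S\subseteq N[K]$. By (O1), neither $C$ nor $D$ lies in a child of $K$. Part (1) therefore gives the third condition of Definition 2.

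If $C$ is small at $K$, Lemma 4 gives the other two conditions. They also hold if $S\subseteq N(K)$. So suppose that $C$ is large and that $S$ meets $K$. Then $v$ is an anchor and $D$ is small.

If $D\not\subseteq K$, then $D$ meets $N(K)$ by Observation 1. If $D\subseteq K$, then $\min D$ is a vertex of $\mathrm{own}(K)$ preceding the anchor $v$. Either way $D$ contains an anchor, and Lemma 4 applies to $D$. ∎

### A.3 Finding all minimal separators

*Proof of Lemma 6.* We work bottom-up.

**Groups.** We add the members of a group one at a time. Suppose that gates are known for the union $U$ of the members added so far, and let $K'$ be the next member. A candidate in $U\cup K'$ splits uniquely into a $U$-candidate and a $K'$-candidate. Since $U$ and $K'$ are nonadjacent, its pattern is the union of the two patterns along their common neighbourhood.

For each pair of patterns of total size between $1$ and $k$, take the product of the two gates, or just one gate if the other part is empty. Sum the results that have the same combined pattern. This uses constantly many gates per member.

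**Cells.** Let the *inert part* $I_K$ be $K$ without $Z_K$ and without the children active for $K$. Then $N(I_K)\subseteq Z_K$. Moreover,

$$G\langle K\rangle \text{ is the edge-disjoint union of the edges of } K \text{ inside } Z_K,\ \ G\langle I_K\rangle,\ \text{ and } G\langle g\rangle \text{ for the active groups } g. \tag{$*$}$$

No $K$-candidate meets $I_K$. We compute the pattern of $\emptyset$ in $I_K$ once, by finding the components of $G[I_K]$ with each inactive child contracted to a vertex. This takes time $O(s_K)$, where $s_K$ is the number of bag vertices, edges and children of $K$. Note that $\sum_K s_K=O(n+m)$.

Now take a choice for the first vertex of $\mathrm{own}(K)$ with $Y\subseteq\mathrm{own}(K)$, and let $S$ be one of its sets. Replace $G\langle I_K\rangle$ and each $G\langle g\rangle$ in $(*)$ by the corresponding pattern. This gives a graph of constant size. Two vertices of $N(K)\cup S$ are adjacent in the pattern of $S$ in $K$ exactly when this graph joins them by a path with no inner vertex in $N(K)\cup S$.

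So the pattern depends only on the choice, and is found in constant time. Let $[K,\theta]$ be the sum over the choices that yield $\theta$. Products combine disjoint vertex sets, and different choices have disjoint families, as a circuit requires. ∎

*Proof of Lemma 7.* Define the *link graph* $L$ on $\mathrm{bag}(K)\cup S\cup\{r\}$. It consists of the edges of $K$, the outer links of $K$, and the patterns of $S\cap g$ in $g$ for all groups $g$ of $K$.

Two vertices of $L$ are joined in $G$ by a path with no inner vertex in $S$ if and only if they are so joined in $L$. For one direction, cut a path of $G$ at the vertices of $L$. Each piece is an edge of $K$, a path inside some $G\langle g\rangle$, or a path witnessing an outer link. For the other direction, expand each edge of $L$ into a path. Its inner vertices avoid $S$, because $S\subseteq N[K]$.

We do not construct $L$. Every vertex of $L$ other than a heavy bag vertex has constant degree, and its neighbours can be listed in constant time.

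Search $L-S$ from $x$, and abort on reaching a heavy vertex or $k+1$ bag vertices. This takes constant time. By Lemma 3, the search aborts exactly when $X$ is large. If it does not abort, it finds all vertices of $L$ in $X$, and hence $N(X)$ and the lead.

Suppose that $X$ is large. Its lead is the first anchor outside $S$ from which the search aborts. A heavy vertex of $S$ lies in $N(X)$ by Lemma 3. Any other $s\in S$ lies in $N(X)$ exactly when the search aborts from one of its neighbours in $L-S$. ∎

*Proof of Lemma 8.* The root cell has no outer links. Let $K'$ be a child of a cell $K$ whose outer links are known, and put $S=N(K')$. Then $S\subseteq\mathrm{bag}(K)$, and $K'$ is a component of $G-S$ containing no vertex of $L$. For distinct $a,b\in S\cup\{r\}$, we must decide whether some $a$–$b$ path has no inner vertex in $S\cup K'$. Up to symmetry there are three cases.

- If $b=r\notin S$, we test by Lemma 7 whether $a$ is adjacent to the component of $r$.
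- If $a,b\in S$ are both heavy, the large component provides such a path.
- Suppose that $a,b\in S$ and $a$ is light. A path with no inner vertex in $L$ exists exactly when $ab$ is an edge of $K$ or an outer link of $K$, or when $a,b\in N(K'')$ for a child $K''\ne K'$. A path with an inner vertex in $L$ exists exactly when $a$ has a neighbour in $L-S$ whose component in $G-S$ is adjacent to $b$.

Each test takes constant time. ∎

*Proof of Lemma 9.* We first prepare a table. For a cell $K$ and $S\subseteq\mathrm{bag}(K)$ with $|S|\le k$, let $\Phi_K(S)$ be the set of leads of those full components of $S$ that meet the bag. Lemma 7 tests membership in $\Phi_K(S)$ in constant time.

If $u\in\Phi_K(S)$ is not an anchor, then $u\in\mathrm{own}(K)$ and its component is small by Lemma 3. Lemma 4 then gives $S\subseteq Z_u$. So there are only $O(n)$ triples $(K,S,u)$ with $u\in\Phi_K(S)\setminus A_K$, and we find them by trying the subsets of each zone.

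Given a batch of $O(n)$ pairs $(K,S)$, we radix sort them together with these triples, and test the anchors directly. This yields the first two elements of each $\Phi_K(S)$, as far as they exist, in $O(n)$ time. All requests below depend only on a vertex and a choice, so they form one such batch.

Now fix $v\in\mathrm{own}(K)$ and a choice for $v$, and let $S$ be any of its sets. By Lemma 7 and (O3), we can check that $v\notin S$ and that $v$ is the minimum of a full component $X$. If this fails, the statement is false. Otherwise we must decide whether exactly one full component precedes $X$. By (O1), such a component is not contained in a child or group of $K$.

*Case 1: $S$ meets a group $g$ of $K$.* By Observation 1, every earlier full component meets $N(g)$. Apply Lemma 7 to each vertex of $N(g)\setminus S$. By (O3), the earlier full components correspond to the distinct leads that precede $v$ and belong to full components.

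*Case 2: $S\subseteq\mathrm{bag}(K)$ and $S$ meets $\mathrm{own}(K)$.* Every full component meets $N[K]$, so every earlier one meets the bag. Their number is the number of elements of $\Phi_K(S)$ preceding $v$.

*Case 3: $S\subseteq N(K)$.* Then $X=K$ and $S=N(K)$. Since $S\ne\emptyset$, the cell $K$ has a parent $P$. The set $S$ lies in $\mathrm{bag}(P)$ and meets $\mathrm{own}(P)$, so every full component meets $N[P]$. Those that meet $\mathrm{bag}(P)$ precede $K$. The others are exactly the children of $P$ in the group of $K$. So the required number is $|\Phi_P(S)|$ plus the number of members of this group that precede $K$.

In each case the answer is computed from the choice alone, in constant time once the batch has been answered. ∎

*Proof of Theorem 1.*

**(Completeness.)** Let $S$ be a minimal separator with $|S|\le k$, and let $v$ be the minimum of its second full component. Since $G$ is connected, $S$ is nonempty. By Lemma 5 it is a $v$-candidate. So it belongs to a choice for $v$, and Phase 3 accepts this choice.

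**(Soundness.)** Every accepted set has a second full component, so it is a minimal separator. It determines both $v$ and the choice. Hence the accepted families are disjoint, and their sum is a valid circuit.

**(Running time.)** Lemmas 2, 6, 8 and 9 take linear time, and Phase 3 adds constantly many gates per vertex. The constants are dominated by the number of choices, which is $2^{O(k^3)}$. Counting and listing follow from Lemma 1. ∎

## Appendix B. Finding sites via cell trees

### B.1 Preliminaries

A *$b$-boundaried graph* is a labelled graph with a list of $b$ pairwise nonadjacent, unlabelled boundary vertices. A *context* is a labelled graph with a list of $b$ distinct vertices. Identifying the two lists turns a context $F$ and a boundaried graph $H$ into a labelled graph $F[H]$.

For a class $\mathcal Q$ of labelled graphs, write $H\equiv H'$ if $F[H]\in\mathcal Q\iff F[H']\in\mathcal Q$ for every context $F$. We use Courcelle's recognizability theorem [22]: *if $\mathcal Q$ is definable, then $\equiv$ has finitely many classes for each $b$.*

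Replacing a boundaried subgraph by an equivalent one preserves membership in $\mathcal Q$. It also preserves the class of an enclosing boundaried graph, because the surrounding part can be absorbed into the context.

We extend the labels by two optional marks, *cut* and *seed*. Let $\mathcal Q$ consist of the graphs $H$ with the following properties:

- there is exactly one seed, and it is not marked cut;
- if $C$ is the component of the seed after deleting the cut vertices, then $H\langle C\rangle$, with boundary $N(C)$ and with the marks ignored, has property $\mathcal P$.

Components are definable, so $\mathcal Q$ is definable. It can be tested in time $O(\tau(N))$.

For each $b$ up to the maximum zone size, fix a representative of each class. Also fix, for each pair of classes, a context that distinguishes them. These are the finite tables built into the algorithm. Testing a boundaried graph in all these contexts identifies its class with constantly many tests of $\mathcal Q$.

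### B.2 The site finding algorithm

For $S\subseteq U$, the *state* of $S$ in $U$ is a pair. Its first part is the pattern. Its second part is the class of $G\langle U\rangle$, with boundary $N(U)$ listed in the order $\prec$ and with $S$ marked cut. We use states in place of patterns in the definition of a choice. There are still constantly many choices per vertex.

**Phase 1.** We build the gates as in Lemma 6, indexed by states, and we also store the state of $\emptyset$ in each cell and group. When a member is added to a group, we glue two representatives and identify the class of the result.

For a cell $K$, we first identify the class of $G\langle I_K\rangle$, with no marks. To do so, replace each inactive child by the representative stored for $\emptyset$. The resulting graph has size $O(s_K)$, so this takes time $O(\tau(c's_K))$ for a constant $c'$.

For each choice, replace $G\langle I_K\rangle$ and the graphs $G\langle g\rangle$ in $(*)$ by representatives, and mark $Y$ as cut. This graph has constant size. It is equivalent to $G\langle K\rangle$ with $S$ marked cut, for every set $S$ of the choice. So the state is found in constant time.

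**Phase 2.** We compute the outer links as in Lemma 8.

**Phase 3.** Consider $v\ne r$ with $v\in\mathrm{own}(K)$, and a choice for $v$ with $v,r\notin Y$. Let $S$ be any set of the choice. By Lemma 7, we check that the component $X$ of $v$ is full with lead $v$, and that the component of $r$ is full. Since $r\prec v$, these conditions say exactly that $X$ is a site with minimum $v$ and boundary $S$.

If they hold, we define a subgraph $H_v$ of $G$ that contains $G\langle X\rangle$.

- If $v$ is an anchor, let $H_v=G\langle K\rangle$. It contains $G\langle X\rangle$ by (O2).
- Otherwise, let $H_v$ consist of $Z_v$, the edges of $K$ with an end in $B_v$, and the graphs $G\langle g\rangle$ for the groups active for $v$. Here $X$ is small by Lemma 3, so $H_v$ contains $G\langle X\rangle$ by Lemma 4.

Mark $S$ as cut and $v$ as the seed. The component of $v$ in $H_v-S$ is $X$, and $H_v\langle X\rangle=G\langle X\rangle$. Hence $H_v\in\mathcal Q$ exactly when the site $X$ has property $\mathcal P$.

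Replace the active groups by the representatives given by the choice, using the state of $\emptyset$ for the unselected ones. In the first case, also replace $G\langle I_K\rangle$ by its representative. The resulting graph has constant size and depends only on $v$ and the choice. We accept the choice if this graph is in $\mathcal Q$.

For each accepted choice, we take the product of its gate with the leaf $\{v^*\}$, where $v^*$ is a tagged copy of $v$. The output is the sum of these products.

*Proof of Theorem 2.*

**(Completeness.)** Let $C$ be a site of order at most $k$ with property $\mathcal P$, and let $v=\min C$. The full component containing $r$ precedes $C$. By Lemma 5, $N(C)$ is a $v$-candidate, and Phase 3 accepts its choice.

**(Soundness.)** The checks in Phase 3 are exact for every set of a choice. So each represented set is $N(C)\cup\{(\min C)^*\}$ for a site $C$ of order at most $k$ with property $\mathcal P$. This set determines $v$ and the choice, so each site occurs once.

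**(Running time.)** There are $O(n)$ gates. Everything takes linear time except for classifying the inert parts. Since $\tau(N)/N$ is nondecreasing,
$$\sum_K\tau(c's_K)\le\tau\Big(c'\sum_K s_K\Big)\le\tau\big(c(n+m)\big)$$
for a suitable constant $c$. ∎

## Appendix C. Lower bounds

*Proof of Theorem 3.* Let $H$ be a graph with $n$ vertices, $m$ edges and $t$ triangles, and with no isolated vertex.

**(1)** Subdivide every edge of $H$. Add a clique of four vertices, each adjacent to all of $V(H)$. A triple disconnects the resulting graph exactly when it contains both ends of some edge of $H$ but not the vertex subdividing that edge.

There are $m(m+3)$ such triples with exactly two vertices in $V(H)$. By inclusion–exclusion, the number with three vertices in $V(H)$ is
$$m(n-2)-\sum_{u\in V(H)}\binom{\deg_H u}{2}+t.$$
So the total number of disconnecting triples determines $t$.

**(2)** For each $u\in V(H)$, create vertices $u_1,u_2,u_3$ with labels $1,2,3$. Add a hub adjacent to all these vertices. For each ordered pair $(u,w)$ of adjacent vertices of $H$, add the edges $u_1w_2$ and $u_2w_3$, and a new path $u_1,a,c,b,w_3$. Give $a$ the label $\alpha$ and $b$ the label $\beta$. All remaining vertices have label $0$.

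The property says that the boundary consists of an $\alpha$-vertex and a $\beta$-vertex, joined by a path whose inner vertices have labels $1,2,3$ in this order. It is definable, and three rounds of breadth-first search test it.

Deleting an $\alpha$-vertex and a $\beta$-vertex from different new paths leaves the graph connected. Deleting $a$ and $b$ from the path of $(u,w)$ leaves two full components, namely $\{c\}$ and the rest. The first does not have the property. The second has it exactly when $u$ and $w$ have a common neighbour in $H$.

**(3)** Build a labelled path that starts at $r$. For each $u\in V(H)$ in turn, it spells a marker followed by the binary name of $u$. It ends with a binary encoding of the adjacency lists of $H$. Its length is $O(m\log m)$, and its sites are final segments of the path.

The property says that the boundary is a marker, and that the vertex named next lies in a triangle of the graph encoded at the end. To test it in linear time, decode the graph, mark the neighbours of the named vertex, and scan the edges. Some site has the property exactly when $t>0$. ∎
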